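# Pseudoeffective $SU(2)$-invariant classes on hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a compact hyperkähler manifold without trianalytic tori, every $SU(2)$-invariant limit of effective cycle classes is a non-negative combination of trianalytic subvarieties. This applies to the Chern classes of all known examples. The same method shows that the diagonal of a simply connected Calabi–Yau manifold is extremal in the pseudoeffective cone.

**Contents**

1. Introduction
2. Preliminaries
3. Limits of subvarieties in Kähler manifolds
4. Invariant classes on hyperkähler manifolds
5. Chern classes and the diagonal

## 1 Introduction

A *hyperkähler structure* on a Riemannian manifold $M$ consists of parallel orthogonal complex structures $I,J,K$ with $IJ=-JI=K$. The group $SU(2)$ of unit quaternions acts on differential forms and, when $M$ is compact, on real cohomology and homology. Unless stated otherwise, subvarieties are taken with respect to $I$.

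**Definition 1.1:** We say that a compact hyperkähler manifold has *maximal holonomy* if it is simply connected and $h^{2,0}=1$.

**Definition 1.2:** A subvariety is *trianalytic* if it is also analytic for $J$ and $K$. It is *absolutely trianalytic* if this holds for every hyperkähler structure containing $I$. A *trianalytic torus* in $M$ is an isometric immersion, commuting with $I,J,K$, of a hyperkähler torus of positive dimension. We call it absolutely trianalytic if its image is.

**Definition 1.3:** Let $M$ be a compact Kähler manifold. A class in $H_{2m}(M,\mathbb R)$ is *effective* if it is a non-negative real combination of classes of $m$-dimensional subvarieties. It is *pseudoeffective* if it is a limit of effective classes.

**Theorem 1.4:** (Verbitsky, [V1]) A subvariety of a compact hyperkähler manifold is trianalytic if and only if its class is $SU(2)$-invariant.

This theorem gives no information on limits, since subvarieties of growing degree may converge, after rescaling, to a diffuse current. Positivity of that current is not enough to draw a conclusion. Indeed, on every hyperkähler manifold the powers of $\omega_I^2+\omega_J^2+\omega_K^2$ are closed, invariant and strongly positive.

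Two questions on cones of cycles lead to such limits. Ottem [O] showed that $c_2$ of the variety of lines of a very general cubic fourfold is not big, and asked whether it is pseudoeffective. On a generalized Kummer fourfold, by contrast, $c_2$ is effective [HT]. Lehmann and Ottem [LO] proved that the diagonal of a very general K3 surface spans an extremal ray and is the only effective cycle in its class, and they expected the same for all K3 surfaces. Both questions concern surfaces in fourfolds, where numerical and homological equivalence agree.

Limits of subvarieties are known to be woven under bounds on curvature or genus (Dinh [D], de Thélin [dT]), but no such bounds are available here. Babaee and Huh [BH] used the Hodge index theorem to obstruct approximation of currents by subvarieties. We use an analytic counterpart of that theorem, similar in spirit to the rigidity estimate of Friesecke, James and Müller [FJM].

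Section 2 collects known facts. In Section 3 we show that suitable limits of subvarieties consist of totally geodesic submanifolds. In Section 4 we study their compactness and obtain our main result.

**Theorem 1.5:** Let $M$ be a compact hyperkähler manifold with no trianalytic tori. Then every $SU(2)$-invariant pseudoeffective class is effective. In each dimension these classes form a cone generated by finitely many trianalytic subvarieties.

Section 5 contains three applications. The first says that the Wirtinger numbers of [V4] stay away from $1$, whatever the degree and the singularities of the subvariety. The two volumes are defined in Definition 2.2.

**Corollary 1.6:** Let $M$ have maximal holonomy and no trianalytic subvarieties other than points and $M$. Then there is $\varepsilon>0$ such that $\operatorname{Vol}^s(Z)\le(1-\varepsilon)\operatorname{Vol}(Z)$ for every proper subvariety $Z$ of positive even dimension.

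**Corollary 1.7:** Let $M$ have maximal holonomy and no absolutely trianalytic tori; this holds for all known deformation types. Let $\gamma$ be a real class which stays of type $(p,p)$ in all deformations, for example a homogeneous polynomial in the Chern classes. Then $\gamma$ is pseudoeffective if and only if it is a non-negative combination of absolutely trianalytic subvarieties. If $M$ is of $K3^{[n]}$ type and $0<p<2n$, this happens only for $\gamma=0$.

**Theorem 1.8:** Let $X$ be a simply connected compact Kähler manifold with trivial canonical bundle. Then the diagonal spans an extremal ray of the pseudoeffective cone of $X\times X$. Every effective cycle in its class is a combination of graphs of automorphisms acting trivially on $H^*(X,\mathbb R)$.

The lowest-dimensional cases of the last two statements answer the questions of [O] and [LO].

## 2 Preliminaries

Let $M$ be compact hyperkähler. Put $\omega=\omega_I$, $\Omega=\omega_J+\sqrt{-1}\,\omega_K$, and
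$$\Xi_k=\frac{(\Omega\wedge\overline\Omega)^k}{4^k(k!)^2}.$$
For a complex $m$-plane $V\subset T_xM$ and a $2m$-form $\eta$, we write $\eta(V)$ for the value of $\eta$ on an oriented orthonormal basis of $V$.

**Theorem 2.1:** ([V1], [GV, Theorem 5.3]) For every complex $2k$-plane $V$ one has $\Xi_k(V)\le1$, with equality exactly when $V$ is quaternionic.

**Definition 2.2:** The *Kähler volume* of $\gamma\in H_{2m}(M,\mathbb R)$ is $\operatorname{Vol}(\gamma)=\langle\gamma,\omega^m\rangle/m!$. For $m=2k$, its *symplectic volume* is $\operatorname{Vol}^s(\gamma)=\langle\gamma,\Xi_k\rangle$.

**Lemma 2.3:** Let $\gamma$ be $SU(2)$-invariant. Then $\operatorname{Vol}(\gamma)=0$ for odd $m$, and $\operatorname{Vol}^s(\gamma)=\operatorname{Vol}(\gamma)$ for even $m$.

**Proof:** The group $SU(2)$ takes $\omega$ to $-\omega$ and to $\omega_J$. The class $\gamma$ pairs only with the $(m,m)$-part of a cohomology class, and for $m=2k$ this part of $\omega_J^{m}$ is $m!\,\Xi_k$. ■

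By the Bogomolov decomposition, $M$ is finitely covered by a product of a torus and manifolds of maximal holonomy. In the case of maximal holonomy, let $q$ be the Beauville–Bogomolov form. An absolutely trianalytic subvariety $Z$ of dimension $2k$ satisfies the Fujiki relation
$$\int_Z\alpha^{2k}=c_Z\,q(\alpha)^k,\qquad \alpha\in H^2(M,\mathbb R),\quad c_Z>0.\tag{2.1}$$
Moreover, any two deformations of $M$ are related by a diffeomorphism preserving absolutely trianalytic subvarieties. For these facts see [SV, Section 1].

The known deformation types have no absolutely trianalytic tori:

(i) *Hilbert schemes of K3 surfaces.* The only absolutely trianalytic subvarieties are points and $M$ (Verbitsky, [V2]).

(ii) *The two examples of O'Grady.* Tori were excluded by Soldatenkov and Verbitsky [SV].

(iii) *Generalized Kummer varieties.* This is Kurnosov's theorem [K]. It is stated there for subvarieties whose normalization is a torus, so we check that the argument covers all immersions $f:T\to K_n(A)$.

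We may take the two-dimensional torus $A$ very general. Apply (2.1) to the pull-back of a Kähler class on $A^{(n+1)}$. It follows that $T\to A^{(n+1)}$ is generically finite onto its image. Hence some component of $T\times_{A^{(n+1)}}A^{n+1}$ is finite over $T$ and generically finite over a subvariety $B\subset A^{n+1}$ of the same dimension. All subvarieties of $A^{n+1}$ are translates of subtori isogenous to powers of $A$. In particular $B$ has no divisors, so its finite normal covers are unramified, and $T$ is isogenous to $B$. Thus $NS(T)=0$. But the exceptional divisor has $q\ne0$, so its class restricts non-trivially to $T$ by (2.1), a contradiction.

We also need an existence theorem for totally geodesic submanifolds. Let $R$ denote the curvature tensor. A broken geodesic starting at $x$ is *adapted* to $V\subset T_xM$ if its velocity always lies in the parallel translate of $V$.

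**Theorem 2.4:** (Cartan, Hermann; [H], [T]) Let $M$ be a complete Riemannian manifold. Suppose that $R(V',V')V'\subset V'$ for all translates $V'$ of $V$ along adapted broken geodesics. Then $V$ is tangent to a complete immersed totally geodesic submanifold. For a real analytic metric, such a submanifold exists if and only if $(\nabla^jR)(V,\dots,V)\subset V$ for all $j\ge0$.

Hyperkähler metrics are real analytic and Ricci-flat, and their curvature is an $SU(2)$-invariant 2-form [Bes]. A symmetric $\mathbb H$-bilinear map $B$ vanishes, because
$$IJ\,B(v,w)=B(Iv,Jw)=JI\,B(v,w).\tag{2.2}$$
Applied to the second fundamental form, this shows that a submanifold with quaternionic tangent spaces is totally geodesic.

## 3 Limits of subvarieties in Kähler manifolds

Throughout this section $m\ge2$. For forms with values in a Hermitian bundle, $\{\cdot,\cdot\}$ denotes the wedge product combined with the Hermitian pairing. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

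### 3.1 A uniform estimate

**Proposition 3.1:** Let $(Y,\omega)$ be a compact Kähler manifold of dimension $m$. Let $E$ be a Hermitian holomorphic bundle on $Y$ whose Chern curvature satisfies $|\Theta|\le\kappa$. Let $\Phi=\sigma\,\omega^{m-1}+\Phi_0$ be an $E$-valued $(m-1,m-1)$-form with $d^\nabla\Phi=0$, where $\sigma$ is a smooth section of $E$. Then there is a smooth section $u$ with
$$\|u-\sigma\|+\|\nabla u\|\le C\|\Phi_0\|,$$
where $C$ depends only on $m$ and $\kappa$.

**Proof:** Put $\Delta=\nabla^*\nabla$ and solve $u+\Delta u=\sigma$. Let $\theta=\sqrt{-1}(\nabla^{0,1}-\nabla^{1,0})u$ and $\beta=d^\nabla\theta$. The form $\beta$ has type $(1,1)$, and $\Lambda\beta=-\Delta u$ by the Kähler identities. The pointwise Hodge–Riemann relation and Stokes' formula give
$$(m-2)!\,\bigl(\|\Lambda\beta\|^2-\|\beta\|^2\bigr)=\int_Y\{\beta,\beta\}\wedge\omega^{m-2}=\int_Y\{\theta,\Theta\wedge\theta\}\wedge\omega^{m-2}.$$
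Therefore $\|\beta\|^2\le\|\Delta u\|^2+C\|\nabla u\|^2$.

Since $\Phi$ is closed, $\int_Y\{\beta,\Phi\}=0$. This yields
$$\|\nabla u\|^2+\|\Delta u\|^2=\langle\Delta u,\sigma\rangle_{L^2}=\frac1{(m-1)!}\int_Y\{\beta,\Phi_0\}\le C\|\beta\|\,\|\Phi_0\|.$$
The two inequalities prove the claim, because $\sigma-u=\Delta u$. ■

The curvature of $Y$ does not enter the constant. We can therefore apply the estimate to resolutions of arbitrary subvarieties.

### 3.2 Rigid families of planes

Let $(M,\omega)$ be compact Kähler, and let $\mathrm{Gr}_m$ be the bundle of complex $m$-planes in $TM$. For an effective $m$-cycle $Z$ with real coefficients, let $\mu_Z$ be the image in $\mathrm{Gr}_m$ of its volume measure under the tangent plane map. Its mass is $\operatorname{Vol}(Z)$.

**Definition 3.2:** A *limit measure* of a class $\gamma$ is a weak limit of measures $\mu_{Z_j}$ with $[Z_j]\to\gamma$.

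The masses are bounded, so every pseudoeffective class has a limit measure $\mu$. For every closed form $\eta$,
$$\langle\gamma,\eta\rangle=\int\eta(V)\,d\mu(V).\tag{3.1}$$

**Definition 3.3:** Let $G\subset\mathrm{Gr}_m$ be a compact submanifold preserved by parallel transport. We call $G$ *rigid* if there are a holomorphic tensor bundle $E$, a parallel $E$-valued $(m-1,m-1)$-form $\Phi$, and a smooth embedding $\sigma:G\to E$ over $M$ such that
$$\Phi|_V=\sigma(V)\,\omega^{m-1}|_V\qquad\text{for all }V\in G.$$

Such a map $\sigma$ commutes with parallel transport. A *leaf* of $G$ is a totally geodesic isometric immersion $L\to M$, with $L$ complete and simply connected, whose tangent planes lie in $G$. The set of these planes is the *orbit* of the leaf. A leaf is determined by any one of its tangent planes.

Let $X$ be a smooth section of the tautological bundle on $G$, so that $X(V)\in V$. Denote horizontal lifts to $G$ by a superscript $h$. Put $\operatorname{div}X(V)=\sum_i\langle\nabla_{e_i^h}X,e_i\rangle$, where $(e_i)$ is a real orthonormal basis of $V$.

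**Theorem 3.4:** Let $G$ be rigid, and let $\mu$ be a limit measure supported on $G$. Then $\operatorname{supp}\mu$ is a union of orbits of leaves, and
$$\int\operatorname{div}X\,d\mu=0\qquad\text{for all }X.\tag{3.2}$$

**Proof:** *Step 1.* Extend $\sigma$ to $\mathrm{Gr}_m$ by $\sigma(V)=(\Phi\wedge\omega)(V)/\omega^m(V)$, and put
$$\delta(Z)=\int\bigl|\Phi|_V-\sigma(V)\,\omega^{m-1}|_V\bigr|^2\,d\mu_Z(V).$$
The integrand is continuous and vanishes on $G$. Hence $\delta(Z_j)\to0$ along a sequence defining $\mu$.

Let $Z$ be irreducible, and let $\nu:Y\to Z\subset M$ be a resolution with a Kähler form $\omega'$. Equip $Y$ with $\omega_t=\nu^*\omega+t\omega'$, where $0<t\le1$. The map $\nu$ does not increase lengths. So $\nu^*\Phi$ and the curvature of $\nu^*E$ are bounded independently of $Z$ and $t$.

Put $\sigma_t=(\nu^*\Phi\wedge\omega_t)/\omega_t^m$. These sections are bounded and converge almost everywhere to $\sigma(TZ)$ as $t\to0$. Proposition 3.1 and dominated convergence give sections $u_t$ with
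$$\limsup_{t\to0}\bigl(\|u_t-\sigma_t\|^2+\|\nabla u_t\|^2\bigr)\le C\,\delta(Z),\tag{3.3}$$
where $C$ does not depend on $Z$.

*Step 2.* Let $\chi$ be a smooth compactly supported section, over the total space of $E$, of the pull-back of $\Lambda^jT^*M$ or $\Lambda^jT^*M\otimes E$. Substituting a section $u$ of $\nu^*E$ gives a form $\chi(u)$ on $Y$. By the chain rule,
$$d^\nabla(\chi(u))=(d^h\chi)(u)+O(|\nabla u|).$$
Here $d^h\chi$ is the alternated horizontal derivative, and the implied constant is independent of $Z$ and $t$.

For scalar $\chi$ of degree $2m-1$, Stokes' formula gives
$$\int_Y(d^h\chi)(u_t)=O\Bigl(\int_Y|\nabla u_t|\Bigr).$$
For $E$-valued $\chi$ of degree $2m-2$, the identity $\Theta u=d^\nabla\nabla u$ gives
$$\int_Y\{\Theta u_t,\chi(u_t)\}=\int_Y\{\nabla u_t,d^\nabla(\chi(u_t))\}=O\Bigl(\int_Y|\nabla u_t|+|\nabla u_t|^2\Bigr).$$

Both integrands on the left are Lipschitz functions of $u_t$. Replace $u_t$ by $\sigma_t$, use (3.3), and let $t\to0$. We find that the functions
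$$V\mapsto\bigl((d^h\chi)(\sigma(V))\bigr)(V),\qquad V\mapsto\{\Theta\sigma(V),\chi(\sigma(V))\}(V)\tag{3.4}$$
have $\mu_Z$-integrals of size $O\bigl((\operatorname{Vol}(Z)\,\delta(Z))^{1/2}+\delta(Z)\bigr)$. By the Cauchy–Schwarz inequality, the same bound holds for all effective cycles. Thus both functions have $\mu$-integral zero.

*Step 3.* Since $\sigma$ is an embedding, $\chi$ can be prescribed arbitrarily on $\sigma(G)$. Taking $\chi=\iota_X\omega^m/m!$ in the first function of (3.4) gives (3.2).

Let $\phi_t$ be the flow of $X^h$. Applying (3.2) to $fX$ gives $\int(X^hf+f\operatorname{div}X)\,d\mu=0$ for all smooth $f$. Integrating along the flow, we obtain
$$\int(f\circ\phi_t)\exp\Bigl(\int_0^t\operatorname{div}X\circ\phi_\tau\,d\tau\Bigr)d\mu=\int f\,d\mu.\tag{3.5}$$
So these flows preserve $\operatorname{supp}\mu$. It follows that $\operatorname{supp}\mu$ is preserved by parallel transport along adapted broken geodesics.

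The second function of (3.4) shows that $R(v,w)$ annihilates $\sigma(V)$ whenever $V\in\operatorname{supp}\mu$ and $v,w\in V$. The operators $\exp(tR(v,w))$ lie in the holonomy group, so they commute with $\sigma$. They fix $\sigma(V)$, hence they preserve $V$. Now apply Theorem 2.4. ■

**Proposition 3.5:** In Theorem 3.4, let $\mu$ be a limit measure of $\gamma$. Suppose that the leaves through $\operatorname{supp}\mu$ are compact and have bounded volume. Then $\gamma$ is a finite non-negative combination of their classes.

**Proof:** Let $\mathcal K$ be the compact convex set of probability measures on $\operatorname{supp}\mu$ satisfying (3.2), or equivalently (3.5). Condition (3.5) survives restriction to a Borel union of orbits. Thus an extreme point $\lambda\in\mathcal K$ gives each such union measure $0$ or $1$.

Let $(U_i)$ be a countable base of $\operatorname{supp}\mu$. The union of the orbits meeting $U_i$ is open, since the orbits are those of the group generated by the flows $\phi_t$. So $\lambda$-almost all orbits meet the same sets $U_i$. As orbits are closed, $\lambda$ is carried by a single orbit. This orbit is a compact manifold, and (3.2) forces $\lambda$ to be its normalized volume.

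By the Krein–Milman theorem and (3.1), $\gamma$ lies in the closed cone spanned by the classes of the leaves. These classes are integral and bounded, so there are finitely many of them. ■

## 4 Invariant classes on hyperkähler manifolds

This section is devoted to the following statement.

**Main Theorem (Theorem 1.5):** On a compact hyperkähler manifold $M$ with no trianalytic tori, the $SU(2)$-invariant pseudoeffective classes of each dimension form a cone generated by finitely many trianalytic subvarieties.

### 4.1 Quaternionic planes

For $k\ge1$, let $G_k\subset\mathrm{Gr}_{2k}$ be the bundle of quaternionic planes. In this section a leaf means a leaf of some $G_k$. Each leaf is a complete hyperkähler manifold.

**Proposition 4.1:** The family $G_k$ is rigid.

**Proof:** Let $E=\Lambda^{2k}T^{1,0}M$. Choose $h\in SU(2)$ with $h^*\Omega=\omega_I+\sqrt{-1}\,\omega_K$. For $\alpha\in E^*=\Lambda^{2k,0}M$, define
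$$\langle\Phi,\alpha\rangle=\bigl(h^*(\alpha\wedge\overline\Omega^{\,k-1})\bigr)^{2k-1,2k-1}.$$
The form $\Phi$ is parallel.

For $V\in G_k$, let $\xi_V$ be the generator of $\Lambda^{2k}V^{1,0}$ with $\Omega^k(\xi_V)=1$. On $V$ we have
$$\alpha\wedge\overline\Omega^{\,k-1}=\alpha(\xi_V)\,\Omega^k\wedge\overline\Omega^{\,k-1}=c\,\alpha(\xi_V)*\Omega,$$
where $*$ is the complex linear Hodge star of $V$, and $c\ne0$ depends only on $k$. The element $h$ preserves $V$ and commutes with $*$. The $(2k-1,2k-1)$-part of $*(\omega_I+\sqrt{-1}\,\omega_K)$ is $*\omega_I=\omega^{2k-1}/(2k-1)!$.

Hence $\sigma(V)$ is a fixed non-zero multiple of $\xi_V$. This lifts the Plücker embedding, so it is an embedding. ■

### 4.2 Leaves with a flat factor

A leaf *has a flat factor* if it carries a non-zero parallel vector field. By de Rham's theorem it is then a product $\mathbb H\times L'$.

We shall use a consequence of Fubini's theorem and the Bishop–Gromov inequality. Suppose that $f\ge0$ is a function on a leaf whose means over large concentric balls tend to zero. Then
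$$\inf_x\int_{B(x,\rho)}f=0\qquad\text{for every }\rho>0.\tag{4.1}$$

**Lemma 4.2:** Let $L$ be a leaf. Let $s$ be a non-zero section of $TM|_L$ such that $\nabla s:TL\to TM|_L$ is $\mathbb H$-linear.

(a) The tensor $\nabla\nabla s$ is a universal linear expression in the values $R(v,w)s$, with $v,w\in TL$.

(b) The mean of $|\nabla s|^2/|s|^2$ over a ball of radius $r$ is at most $Cr^{-2}$, where $C$ depends only on $\dim L$.

**Proof:** (a) The tensor $B(v,w)=\nabla^2_{v,w}s$ is $\mathbb H$-linear in $w$, and $B(v,w)-B(w,v)=R(v,w)s$. So (2.2) holds up to curvature terms.

(b) The section $s$ is $I$-holomorphic. The curvature of $TM|_L$ is $SU(2)$-invariant, so its contraction with $\omega$ is zero. Hence $\operatorname{div}\operatorname{grad}|s|^2=2|\nabla s|^2$.

By $\mathbb H$-linearity, the pairings of $\nabla s$ with $s,Is,Js,Ks$ are four covectors of equal length. This gives $\bigl|d|s|^2\bigr|^2\le|s|^2|\nabla s|^2$. For $\varphi=\log(\epsilon+|s|^2)$ and $Q=|\nabla s|^2/(\epsilon+|s|^2)$ we obtain
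$$|d\varphi|^2\le Q,\qquad \operatorname{div}\operatorname{grad}\varphi=2Q-|d\varphi|^2\ge Q.$$
Integration by parts yields $\int\zeta^2Q\le4\int|d\zeta|^2$ for compactly supported $\zeta$. Take a standard cut-off function, let $\epsilon\to0$, and use the Bishop–Gromov inequality. ■

**Definition 4.3:** Let $B\subset\mathbb R^\ell$ be a ball. A map $F:\mathbb H\times B\to M$ is a *flat family* if:

(a) each $F_t=F(\cdot,t)$ is an isometric immersion commuting with $I,J,K$;

(b) the fields $\partial F/\partial t_i$ are parallel along $\mathbb H$;

(c) in a fixed finite analytic atlas, the derivatives of $F$ of order $j$ are bounded by $C^{j+1}j!$ on $\mathbb H\times B$.

The next argument is an averaged version of Verbitsky's argument for deformations of compact trianalytic subvarieties [V3].

**Proposition 4.4:** Suppose that the differential of a flat family has rank $r$ at some point. Then there is a leaf of real dimension at least $r$ with a flat factor.

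**Proof:** We may assume that $r$ is maximal among all flat families and all points. By (a) and (b), the rank depends only on $t$. Let it equal $r$ at $t_0$.

By (c), $F$ extends to an $I$-holomorphic map $\mathbb H\times B_{\mathbb C}\to M$ with bounded derivatives, where $B_{\mathbb C}\subset\mathbb C^\ell$ is a small ball around $t_0$. Let $\omega_0,\Omega_0$ be the standard forms on $\mathbb H$. By analytic continuation, $F_t^*\Omega=\Omega_0$ for all $t\in B_{\mathbb C}$.

Theorem 2.1 shows that the eigenvalues of $F_t^*\omega$ relative to $\omega_0$ satisfy $\lambda_1\lambda_2\ge1$. So
$$D=\lambda_1+\lambda_2-2\ge0,$$
and $D$ vanishes exactly where $dF_t$ is isometric and $\mathbb H$-linear.

By the homotopy formula, $F_t^*\omega-\omega_0$ is the differential of a uniformly bounded 1-form. By Stokes' formula, the means of $D$ over large balls in $\mathbb H$ tend to zero, uniformly in $t$. Integrate over $B_{\mathbb C}$ and apply (4.1) and Montel's theorem. Suitable translates $F(\cdot+x_j,\cdot)$ then converge to a holomorphic map with $D=0$, that is, one satisfying (a).

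For this new map, the fields $\partial F/\partial t_i$ are bounded and have $\mathbb H$-linear derivative along $\mathbb H$. By Lemma 4.2(b) and (4.1), a second limit of translates satisfies (b) as well. After shrinking $B_{\mathbb C}$ it is a flat family.

At $t_0$, the Gram matrix of the original partial derivatives of $F$ and of their images under $I$ is constant along $\mathbb H$. It is therefore unchanged by both limits. So the new family has rank $\dim(\operatorname{im}dF+I\operatorname{im}dF)$ at $t_0$. By maximality, $\operatorname{im}dF$ is $I$-invariant.

The same argument applies to $J$, and to all $t$ near $t_0$. Thus the image of the original map is locally a quaternionic submanifold of real dimension $r$. By (a) and (b), the coordinate fields of $\mathbb H$ are parallel along it. By Theorem 2.4 and analyticity, it extends to a leaf with a flat factor. ■

We now close up flat factors. Analyticity was used for a similar purpose, in non-positive curvature, by Bangert and Schroeder [BS].

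**Theorem 4.5:** If some leaf has a flat factor, then $M$ contains a trianalytic torus.

**Proof:** *Step 1: a minimal set.* Take $k$ maximal such that $G_k$ has a leaf with a flat factor. Let $\Sigma\subset G_k$ be the union of the orbits of such leaves. It is defined by two conditions: the tensors $\nabla^jR$ preserve $V$, and their restrictions to $V$ annihilate a common non-zero vector. Hence $\Sigma$ is a compact real analytic set.

Among the non-empty compact subanalytic subsets of $\Sigma$ which are unions of orbits, choose $S$ of least dimension. Consider the points where $S$ is not an analytic submanifold of dimension $\dim S$. They form a compact subanalytic set of smaller dimension [BM, Section 7]. This set is preserved by the local flows of analytic fields $X^h$, so it is a union of orbits. It is therefore empty.

Passing to a component, we may assume that $S$ is a compact connected analytic manifold foliated by orbits. By minimality,

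$(*)$ a proper analytic subset of $S$ which is a union of orbits is empty.

If $\dim S=4k$, then $S$ is a compact hyperkähler manifold immersed in $M$, and its universal cover has a flat factor. The Bogomolov decomposition then gives a trianalytic torus. Assume from now on that $\dim S>4k$. We derive a contradiction.

*Step 2: variations of leaves are affine.* The Levi-Civita connection gives
$$T_VS\subset T_VG_k=T_xM\oplus\operatorname{Hom}_{\mathbb H}(V,V^\perp).$$
A displacement of a leaf $L$ inside $S$ has a normal variation field $s$. At each point, the corresponding element of $T_VS/V$ is $(s,\nabla s)$. In particular $\nabla s$ is $\mathbb H$-linear. Since $L$ is simply connected, every element of $T_VS/V$ comes from such a field defined on all of $L$. We claim that $\nabla\nabla s=0$.

Let $N_0(V)\subset V^\perp$ consist of the vectors which extend locally to parallel normal fields along the leaf. By analyticity, this is the common kernel of the normal curvature and all its covariant derivatives. Its dimension is constant along orbits, hence constant on $S$ by $(*)$. So $N_0$ is a quaternionic vector bundle on $S$, parallel along the leaves.

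Suppose that the component $s'$ of $s$ orthogonal to $N_0$ is not zero. Fix $\rho$ smaller than the injectivity radius of $M$. By Lemma 4.2(b) and (4.1), there are points $x_j\in L$ with
$$\int_{B(x_j,\rho)}|\nabla s'|^2/|s'|^2\to0.$$
Normalize $s'$ so that $|s'|^2+|\nabla s'|^2=1$ at $x_j$. By Lemma 4.2(a), the normalized fields are bounded in $C^2$ on these balls. A subsequence converges in $C^1$ to a non-zero parallel normal field on a ball in some leaf of $S$. This field is orthogonal to $N_0$, which is impossible.

Thus $s$ takes values in $N_0$, and Lemma 4.2(a) proves the claim. Consequently, along a geodesic of the leaf with velocity $e$, a vector $(s,A)\in T_VS$ with $s\perp V$ evolves in a parallel frame as
$$(s+tAe,\ A).\tag{4.2}$$

*Step 3: parallel displacements.* Let $\mathcal D\subset TS$ consist of the vectors with $A=0$. We view $\mathcal D_V$ as a subspace of $T_xM$ containing $V$, and put $P=\mathcal D_V\cap V^\perp$. By (4.2) and $(*)$, $\mathcal D$ is an analytic subbundle, parallel along the leaves.

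Compactness gives $\operatorname{dist}(s,\mathcal D)\le C|A|$ for all $(s,A)\in TS$. Apply this to (4.2) and let $t\to\infty$. For every $e\in V$ we obtain
$$\mathcal A:=\{Ae:(s,A)\in T_VS\}\subset P.$$
As $\dim S>4k$, it follows that $P\ne0$.

*Step 4: $\mathcal D$ is integrable.* By (4.2), brackets with fields tangent to the orbits preserve $\mathcal D$. For $y,z\in P$, the vertical part of the bracket is, up to sign, the map $e\mapsto(R(y,z)e)^\perp$. Fix $e\in V$. Since the bracket is tangent to $S$, we have $(R(y,z)e)^\perp\in\mathcal A$. It therefore suffices to show that
$$T(w,y,z)=\langle R(w,y)e,z\rangle,\qquad w,y,z\in P,$$
vanishes. This tensor is skew in its first two arguments, has zero cyclic sum, and vanishes for $z\perp\mathcal A$.

Take $(s,A)\in T_VS$ with $s\perp V$, put $a=Ae$, and take $y\in P$. Choose a family of geodesics in leaves of $S$, with parameters $(\tau,\tau')$, whose variation fields at the origin are $X=s+ta$ and $Y=y$. Denote their velocity again by $e$. Commuting covariant derivatives gives
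$$\nabla_t\bigl(R(X,Y)e\bigr)=R(e,X)\nabla_tY-R(e,Y)\nabla_tX+\nabla_\tau\bigl(R(e,Y)e\bigr)-\nabla_{\tau'}\bigl(R(e,X)e\bigr).$$

By Step 2, the fields $R(e,X)e=\nabla_t^2X$ and $R(e,Y)e=\nabla_t^2Y$ are tangent to the leaves for all parameter values. They vanish at the origin. So the last two terms are tangent to the leaf there. Pairing with a parallel field $z\in P$ gives
$$\frac d{dt}\langle R(s+ta,y)e,z\rangle=-T(a,z,y).\tag{4.3}$$

With $A=0$, this says that $T$ is constant along the geodesic. For general $A$, it then says that the bounded function $\langle R(s,y)e,z\rangle$ has constant derivative $-T(a,y,z)-T(a,z,y)$. Therefore
$$T(a,y,z)=-T(a,z,y)\qquad(a\in\mathcal A,\ y,z\in P).$$

If $z\perp\mathcal A$, this gives $T(a,z,y)=0$, and the cyclic identity gives $T(z,y,a)=0$. Hence $T$ vanishes whenever one of its arguments is orthogonal to $\mathcal A$. On $\mathcal A$ it is totally skew with zero cyclic sum. So $T=0$.

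*Step 5: a larger leaf.* Let $W$ be the universal cover of a maximal integral manifold of $\mathcal D$. It is immersed in $M$, and the induced metric is complete because $S$ is compact. The planes $V\subset TW$ are parallel in $TM$ along $W$. By de Rham's theorem, $W$ has a leaf of $S$ as a factor, so $W=\mathbb H\times W'$. The coordinate fields of $\mathbb H$ lie in $V$, so they too are parallel in $TM$ along $W$.

Restrict the map $W\to M$ to $\mathbb H\times B$, where $B$ is a small ball of normal coordinates in $W'$. Conditions (a) and (b) of Definition 4.3 hold. Near each point of $\mathbb H\times\{0\}$, this map is the exponential map of the foliation $\mathcal D$, followed by the projection to $M$. That exponential map is analytic and $S$ is compact, so (c) holds as well.

We have obtained a flat family of rank $4k+\dim P>4k$. By Proposition 4.4, this contradicts the choice of $k$. ■

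### 4.3 Effectivity of invariant classes

**Proposition 4.6:** If $M$ has no trianalytic tori, then all leaves are compact and their volumes are bounded.

**Proof:** Being totally geodesic in $M$, the leaves have uniformly bounded geometry. Suppose that they contain arbitrarily long minimizing geodesics. Take a pointed limit of the leaves and their immersions at the midpoints of these geodesics. The limit is a complete immersed quaternionic submanifold containing a line.

By the Cheeger–Gromoll theorem [CG], it has a non-zero parallel vector field. Its universal cover is then a leaf with a flat factor, contrary to Theorem 4.5. So the diameters of the leaves are bounded, and Bishop's inequality bounds their volumes. ■

**Theorem 4.7:** Suppose that $M$ has no trianalytic tori, and let $k\ge1$. There are finitely many trianalytic subvarieties whose classes generate the cone of pseudoeffective $\gamma\in H_{4k}(M,\mathbb R)$ with $\operatorname{Vol}^s(\gamma)=\operatorname{Vol}(\gamma)$.

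**Proof:** Let $\mu$ be a limit measure of $\gamma$. By (3.1), $\int(1-\Xi_k(V))\,d\mu=0$. Theorem 2.1 shows that $\mu$ is supported on $G_k$.

By Propositions 4.1, 4.6 and 3.5, $\gamma$ is a non-negative combination of classes of compact leaves. The volume bound leaves only finitely many such classes. Each is a positive multiple of the class of the image of the leaf, which is a trianalytic subvariety. ■

**Proof of Theorem 1.5:** The case of points is clear. By Lemma 2.3, an invariant pseudoeffective class of odd complex dimension has volume zero, and so vanishes by (3.1). In even dimension, apply Lemma 2.3 and Theorem 4.7. The generators are invariant by Theorem 1.4. ■

**Remark 4.8:** The hypothesis on tori cannot be dropped. Let $M=\mathbb H^2/\mathbb Z^8$. Rational quaternionic lines give trianalytic subtori and are dense among all quaternionic lines. So the class of an irrational line $V$ is invariant and pseudoeffective. It pairs to zero with the product of $\omega$ and the Kähler form of $\mathbb H^2/V$. An effective representative would therefore be everywhere tangent to $V$, which is impossible.

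## 5 Chern classes and the diagonal

### 5.1 Manifolds of maximal holonomy

**Proof of Corollary 1.6:** The manifold $M$ is not covered by a torus, so it has no trianalytic tori. For $0<2k<\dim_{\mathbb C}M$, the pseudoeffective classes in $H_{4k}(M,\mathbb R)$ of Kähler volume $1$ form a compact set. By Theorems 2.1 and 4.7, the continuous function $\operatorname{Vol}^s$ is strictly less than $1$ on this set. ■

**Proof of Corollary 1.7:** Fix $I$ and vary the Kähler class $\omega$. By Yau's theorem, each class determines a hyperkähler metric. Its form $\Omega\wedge\overline\Omega$ is $q(\omega)$ times a fixed form, by (2.1) for $Z=M$.

By Theorem 2.1, a subvariety $Z$ of dimension $2k$ is trianalytic for this metric exactly when
$$\int_Z\omega^{2k}=b_Z\,q(\omega)^k,$$
where $b_Z$ depends only on $[Z]$. There are countably many such polynomial equations in $\omega$. Choose $\omega$ satisfying only those which hold identically. For this metric every trianalytic subvariety is absolutely trianalytic, so there are no trianalytic tori.

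The class $\gamma$ has type $(p,p)$ for all complex structures $aI+bJ+cK$, so it is $SU(2)$-invariant. Now apply Theorem 1.5. The assertions about the known types follow from (i)–(iii) of Section 2. ■

### 5.2 Extremality of the diagonal

**Proof of Theorem 1.8:** We may assume that $n=\dim X\ge2$. Choose a Ricci-flat Kähler form $\omega$ and a parallel holomorphic volume form $\Psi$ on $X$. Subscripts $1,2$ denote pull-backs to $X\times X$. Let $G\subset\mathrm{Gr}_n$ consist of the graphs of unitary maps $U:T_xX\to T_yX$ preserving $\Psi$.

*The family $G$ is rigid.* Take unitary coframes $(dz_i)$ at $x$ and $(dw_j)$ at $y$ in which $\Psi$ has the same expression. Put
$$\Phi_{ji}=a\,dw_j\wedge d\bar z_i\wedge\omega_1^{n-2}+b\,(\iota_{\partial/\partial z_i}\Psi_1)\wedge\overline{\iota_{\partial/\partial w_j}\Psi_2}.$$
This defines a form with values in $\operatorname{Hom}(T^{1,0}_xX,T^{1,0}_yX)$. It is invariant under $SU(n)\times SU(n)$, and so it is parallel.

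On the graph of $U$, choose the coframes so that $dw=dz$. Wedge the two terms with $dz_k\wedge d\bar z_l$. Up to fixed non-zero factors, the results are
$$a(\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl})\qquad\text{and}\qquad b\,\delta_{ik}\delta_{jl}$$
times the volume form. For suitable constants $a,b$, the restriction of $\Phi$ to the graph is therefore $U(\omega_1+\omega_2)^{n-1}$. So Definition 3.3 holds with $\sigma=U$.

*Every limit measure $\mu$ of the diagonal class $[\Delta]$ is supported on $G$.* As in [LO], consider the form
$$(\sqrt{-1})^{n^2}(\Psi_1-\Psi_2)\wedge\overline{(\Psi_1-\Psi_2)}.$$
It is non-negative on complex $n$-planes and vanishes on $\Delta$. By (3.1), $\Psi_1=\Psi_2$ on each $V\in\operatorname{supp}\mu$, and so $\omega_1^n(V)=\omega_2^n(V)$. Minkowski's determinant inequality now gives
$$(\omega_1+\omega_2)^n(V)\ge2^n\omega_1^n(V),$$
with equality only if $\omega_1=\omega_2$ on $V$. The two forms have the same integral over $\Delta$. Hence equality holds on $\operatorname{supp}\mu$, and $\operatorname{supp}\mu\subset G$.

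*Conclusion.* Both projections of a leaf of $G$ to $X$ are local isometries up to scale. They are coverings by completeness, and isomorphisms because $X$ is simply connected. So the leaves are graphs $\Gamma_g$ of holomorphic isometries, and they all have the same volume.

Suppose that $[\Delta]=\gamma_1+\gamma_2$ with both classes pseudoeffective, and choose limit measures $\mu_1,\mu_2$. Their sum is a limit measure of $[\Delta]$, so both are supported on $G$. By Proposition 3.5, both $\gamma_i$ are non-negative combinations of graphs. Thus
$$[\Delta]=\sum_g a_g[\Gamma_g],\qquad a_g>0,\quad\sum_g a_g=1.$$
This expresses the identity of $H^*(X,\mathbb R)$ as a convex combination of the operators $g^*$. They are orthogonal for the $L^2$ norm on harmonic forms, so each of them is the identity. Hence $\gamma_1$ and $\gamma_2$ are multiples of $[\Delta]$.

Finally, let $Z$ be an effective cycle of class $[\Delta]$. Theorem 3.4, applied to $\mu_Z$, shows that the components of $Z$ are graphs $\Gamma_g$. The same convexity argument gives $g^*=\mathrm{id}$ for each of them. ■

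**Remark 5.1:** The constant $\varepsilon$ in Corollary 1.6 comes from compactness, and the proof does not compute it. We do not know whether some manifold of maximal holonomy contains an absolutely trianalytic torus. If none does, Corollary 1.7 holds for all of them.
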